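# Bound states of a magnetic step at a Neumann boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the magnetic Neumann Laplacian in the half-plane when the field equals $1$ in a sector of aperture $\alpha$ and $a\in[-1,1)\setminus\{0\}$ elsewhere. Assaad's description of the breakdown of superconductivity under magnetic steps assumes that this operator has a bound state. This was known only for $(\alpha,a)$ near $(\pi/2,-1)$. We prove that there is a bound state at every angle if $a$ is close to $-1$, and at no angle if $a>0$. For all $a<0$ we determine the binding region up to constants. A bound state exists if $\alpha\le c|a|^{3/2}$ or $\pi-\alpha\le e^{-C/|a|}$, and there is none if $C|a|^{3/2}\le\alpha\le\pi-Ce^{-c/|a|}$.

## 1. Introduction

The problem comes from the Ginzburg–Landau theory of a superconductor in a piecewise constant applied field. Suppose that the field jumps across a curve which meets the boundary of the sample transversally. Near a meeting point, the linearized problem reduces to a Neumann Laplacian in the half-plane with a *magnetic step* along a ray. This model depends on the meeting angle $\alpha$ and on the ratio $a$ of the two field values.

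Assaad [A20a] introduced the model and called $(\alpha,a)$ *admissible* if there is an eigenvalue below the essential spectrum. Assuming admissibility, she proved that the third critical field is unique, computed its asymptotics, and showed that superconductivity survives longest at the meeting points; see also [A20b]. She verified the assumption at $(\pi/2,-1)$ by symmetry, and in a region around this pair by a variational argument evaluated numerically. To our knowledge the other pairs have remained undecided, and no pair was known to be inadmissible.

The analogous question for a constant field in a convex sector is settled. After partial results, among them [ELP18, BFKR22], Kachmar and Sundqvist [KS26] proved that every convex sector has a bound state. They mention magnetic steps as a problem to which their method might extend. For a step along an almost flat broken line in the whole plane, see [M23].

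In the present paper we show that the analogy with corners holds for nearly symmetric steps and fails in general. We also find the scales on which it fails.

Section 2 defines the operator, and Section 3 states the results. Section 4 proves the existence of bound states, and Section 5 their absence. Appendix A collects properties of the de Gennes function.

## 2. The Hamiltonian with a step field

Let $\Pi=\{(s,t)\in\mathbb R^2:t>0\}$ and $\alpha\in(0,\pi)$. The function
$$z=t\cos\alpha-s\sin\alpha$$
splits $\Pi$ into the sector $S=\{z<0\}$ of aperture $\alpha$ and the sector $W=\{z>0\}$ of aperture $\pi-\alpha$. They are separated by a ray $\Gamma$ with unit normal $\nu=\nabla z$.

For a locally Lipschitz vector potential $A$ put $\nabla_A=\nabla-iA$. Let $\mathsf H_{\alpha,a}$ be the self-adjoint operator in $L^2(\Pi)$ with form $\|\nabla_Au\|^2$ on its maximal domain, where $\operatorname{curl}A=1$ in $S$ and $\operatorname{curl}A=a$ in $W$. Restrictions of $C_0^\infty(\mathbb R^2)$-functions are a form core.

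The *de Gennes constant* $\Theta_0\approx0.59$ is the minimum over $\xi$ of the lowest Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\mathbb R_+$. From now on $\xi=\sqrt{\Theta_0}$ is the minimizer and $\varphi>0$ is the normalized eigenfunction. We set
$$\rho=\varphi^2,\qquad \psi(t)=\int_0^t(\xi-r)\rho(r)\,dr,\qquad P=\rho-2\psi .$$
Both $\psi$ and $P$ are positive for $t>0$; see Lemma A.1.

By [A20a, Section 3],
$$\inf\sigma_{\rm ess}(\mathsf H_{\alpha,a})=|a|\Theta_0 .$$
Thus $(\alpha,a)$ is admissible exactly when $\mu(\alpha,a):=\inf\sigma(\mathsf H_{\alpha,a})<|a|\Theta_0$.

After a dilation, and a complex conjugation if $a<0$, we may work with the field
$$B=\operatorname{curl}A=1\ \text{ in }W,\qquad B=1/a\ \text{ in }S .$$
Admissibility then means that
$$Q[u]=\int_\Pi\big(|\nabla_Au|^2-\Theta_0|u|^2\big)$$
takes a negative value. We write $Q_S$ and $Q_W$ for the contributions of the two sectors. For $a<0$ we put $b=1/|a|\ge1$, so that $B=-b$ in $S$. The letters $c,C$ denote positive absolute constants, which may change from line to line.

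## 3. Main results

The question left open in [A20a] is
$$\boxed{\ \text{for which }(\alpha,a)\text{ does }\ \mu(\alpha,a)<|a|\Theta_0\ \text{ hold?}\ }$$
For steps of constant sign the answer is never. This follows from a comparison principle.

**Theorem 3.1.** *If $A$ is locally Lipschitz and $\operatorname{curl}A\ge1$ in $\Pi$, then $\|\nabla_Au\|^2\ge\Theta_0\|u\|^2$ for all $u$ in the form domain. In particular, $\mu(\alpha,a)=a\Theta_0$ for all $a\in(0,1)$ and $\alpha\in(0,\pi)$.*

The proof factors out the edge state $\varphi(t)e^{-i\xi s}$ and integrates its current by parts. The functions $\psi$ and $P$ are linear counterparts of the potential and cost functions of Correggi and Rougerie [CR14], to whom this device is due.

For nearly symmetric steps the answer is always.

**Theorem 3.2.** *There is $a_0\in(0,1)$ such that $(\alpha,a)$ is admissible for all $a\in[-1,-a_0]$ and all $\alpha\in(0,\pi)$.*

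The test function is the snake state along $\Gamma$ (see [HPRS16]), with a slow cut-off and a local correction as in the argument of Goldstone and Jaffe [GJ92]. The correction is a phase, as in [KS26]. We select it through its Euler–Lagrange equation, a technique from [ELP18].

The principal result covers all sign-changing steps.

**Theorem 3.3.** *There are absolute constants $c_*,C_*>0$ such that the following holds for every $a\in[-1,0)$.*

*(i) The pair $(\alpha,a)$ is admissible if $\ \alpha\le c_*|a|^{3/2}\ $ or $\ \pi-\alpha\le e^{-C_*/|a|}$.*

*(ii) The pair $(\alpha,a)$ is not admissible if $\ C_*|a|^{3/2}\le\alpha\le\pi-C_*e^{-c_*/|a|}$.*

Hence a ratio $a$ has an admissible angle if and only if $a<0$, but each fixed angle ceases to be admissible as $a\to0^-$. The exponent $3/2$ and the exponential scale are both sharp. We do not determine the optimal constants, nor what happens in the transition ranges between (i) and (ii).

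To prove (ii), we switch off $\psi$ in a thin layer along $\Gamma$. This reduces $Q_W$ to a scalar form. Its boundary error is then compensated by the strong field in $S$.

Theorem 3.2 makes the main theorems of [A20a] unconditional for nearly symmetric steps.

**Corollary 3.4.** *Let the sample and the step satisfy the geometric hypotheses [A20a, Assumption 1.1], with meeting angles $\alpha_1,\dots,\alpha_n$ and $a\in[-1,-a_0]$. For large Ginzburg–Landau parameter $\varkappa$, the upper and lower third critical fields coincide and equal*
$$\frac{\varkappa}{\min_j\mu(\alpha_j,a)}+O(\varkappa^{1/2}),\qquad\text{where }\ \min_j\mu(\alpha_j,a)<|a|\Theta_0 .$$

## 4. Existence of bound states

### 4.1. Thin sectors

*Proof of Theorem 3.3 (i).* Put $k=b+1\ge2$. The potential $A=(-t-G(s,t),0)$ has field $1+\partial_tG$. For real $\eta\in H^1(\mathbb R)$,
$$Q\big[\eta(s)\varphi(t)e^{-i\xi s}\big]=\int_{\mathbb R}(\eta'^2+U\eta^2)\,ds,\qquad U(s)=\int_0^\infty G\,\big(G+2(t-\xi)\big)\rho\,dt. \tag{4.1}$$

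*Small $\alpha$.* Take $d=s\tan\alpha$ and $G=k(d-t)_+$. Then $U=0$ for $s\le0$. If $0<t<d\le\xi/k$, then $G\le\xi-t$, so
$$G+2(t-\xi)\le-(\xi-t)\le-\xi/2 .$$
Therefore $U\le-ckd^2$ for $0<s\le L:=\xi/(k\tan\alpha)$.

Let $\eta=e^{\varepsilon s}$ for $s<0$ and $\eta=1$ on $[0,L/2]$. Let $\eta$ decrease linearly to zero on $[L/2,L]$ and vanish afterwards. Then (4.1) is at most
$$\frac\varepsilon2+\frac2L-ckL^3\tan^2\alpha=\frac\varepsilon2+\frac1L\Big(2-\frac{c\,\xi^4}{k^3\tan^2\alpha}\Big).$$
This is negative if $b^3\alpha^2$ is below an absolute constant and $\varepsilon$ is small.

*Small $\beta=\pi-\alpha$.* Take $d=-s\tan\beta$ and $G=-k(t-d)_+$. For $X=d-\xi>0$,
$$U=k\int_0^\infty r\big((b-1)r-2X\big)\rho(d+r)\,dr .$$
Since $P'<0$, we have $\rho'<2\psi'\le-2X\rho$ on $[d,\infty)$. Integration by parts gives
$$X\int_0^\infty r^2\rho(d+r)\,dr\le\int_0^\infty r\rho(d+r)\,dr .$$
For $\sqrt b\le X\le\sqrt b+1$ it follows, using Lemma A.1 (iv), that
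$$U\le-kX\int_0^\infty r\rho(d+r)\,dr\le-\rho(d+1)\le-e^{-Cb}.$$
These values of $X$ correspond to an $s$-interval of length $\cot\beta$. Let $\eta$ be its normalized first Dirichlet eigenfunction. Then (4.1) is at most $\pi^2\tan^2\beta-e^{-Cb}$. This is negative for $\beta\le e^{-C_*b}$ with $C_*$ large. ∎

### 4.2. Nearly symmetric steps

*Proof of Theorem 3.2.* We use the rotated coordinates $x=s\cos\alpha+t\sin\alpha$ and $z$, and the potential $A=(-z_+-bz_-,0)$. Put $\sigma=\cot\alpha$ and $r=x+\sigma z$. Then $\Pi=\{r>0\}$ and $dx\,dz=dr\,dz$. With $w=|z|-\xi$ and real functions $\eta,p$, consider
$$u=\eta(r)\,\varphi(|z|)\exp\big(-i\xi x+i\,w\,p(r)\big).$$

Let $b=1$ and write $\phi(z)=\varphi(|z|)$. Then
$$|\nabla_Au|^2=\eta'^2\phi^2+(\eta\phi'+\sigma\eta'\phi)^2+\eta^2\phi^2\Big(w^2(1+p')^2+(p\operatorname{sgn}z+\sigma wp')^2\Big).$$
The terms linear in $\sigma$ are odd in $z$. Moreover,
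$$\int_{\mathbb R}\phi^2=2,\qquad \int_{\mathbb R}w^2\phi^2=\Theta_0,\qquad \int_{\mathbb R}\big(\phi'^2+(w^2-\Theta_0)\phi^2\big)=0 .$$
Hence
$$Q[u]=\int_0^\infty\Big[\frac{2\eta'^2}{\sin^2\alpha}+\eta^2\Big(2\Theta_0p'+\frac{\Theta_0\,p'^2}{\sin^2\alpha}+2p^2\Big)\Big]dr .$$
For constant $\eta$, the Euler–Lagrange equation for $p$ is $p''=\lambda^2p$ with $\lambda=\sqrt{2/\Theta_0}\,\sin\alpha$. Choose $p=\frac12\Theta_0\lambda e^{-\lambda r}$ and $\eta=e^{-\varepsilon r}$. Then
$$\lim_{\varepsilon\to0^+}Q[u]=-\tfrac12\Theta_0^2\lambda<0 .$$
Thus $(\alpha,-1)$ is admissible for every $\alpha$.

For fixed $\eta$ and $p$, the value $Q[u]$ is a polynomial in $(b,\sigma)$. So each $(\alpha,-1)$ has a neighbourhood consisting of admissible pairs. By Theorem 3.3 (i), there is $\alpha_*>0$ such that all angles outside $[\alpha_*,\pi-\alpha_*]$ are admissible when $-1\le a\le-1/2$. Compactness of this interval completes the proof. ∎

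## 5. Absence of bound states

### 5.1. Factorization and fields of constant sign

It suffices to consider $u$ in the form core. Write
$$A=(-t,0)+A',\qquad D=\nabla-iA',\qquad u=\varphi(t)e^{-i\xi s}\chi,$$
and put
$$g=|\chi|,\qquad J=\operatorname{Im}(\bar\chi D\chi),\qquad \nabla^\perp=(-\partial_t,\partial_s).$$
The equation for $\varphi$ gives
$$|\nabla_Au|^2-\Theta_0|u|^2=\rho|D\chi|^2+2\nabla^\perp\psi\cdot J+\tfrac12\partial_t(\rho'g^2). \tag{5.1}$$
Furthermore,
$$\operatorname{curl}J=2\operatorname{Im}(\overline{D_s\chi}\,D_t\chi)-(B-1)g^2\le|D\chi|^2-(B-1)g^2 .$$
So if $\Psi\ge0$ is locally Lipschitz and vanishes on the boundary of a sector or of $\Pi$, then over that domain
$$2\int\nabla^\perp\Psi\cdot J=-2\int\Psi\operatorname{curl}J\ge-2\int\Psi|D\chi|^2+2\int\Psi(B-1)g^2. \tag{5.2}$$

*Proof of Theorem 3.1.* Integrate (5.1) over $\Pi$, using $\rho'(0)=0$ and (5.2) with $\Psi=\psi$. This gives
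$$Q[u]\ge\int_\Pi\big(P|D\chi|^2+2\psi(B-1)g^2\big)\ge0 .$$
The statement about $\mu(\alpha,a)$ follows from Section 2. ∎

From now on $a<0$. We take $A'=\big(0,-(b+1)(s-t\cot\alpha)_+\big)$, so that $D=\nabla$ in $W$.

### 5.2. The sector with the strong field

**Lemma 5.1.** *(i) For each $\alpha_0>0$ there are $c_0,b_0>0$ such that, for $\alpha\in[\alpha_0,\pi)$ and $b\ge b_0$,*
$$Q_S[u]\ge c_0\sqrt b\,\|u\|^2_{L^2(\Gamma)} .$$
*(ii) If $\alpha\le\pi/4$, $b\ge C$ and $d=s\tan\alpha$, then*
$$Q_S[u]\ge\int_0^\infty\big(c\min(b^2d^3,\sqrt b)-C\min(d,1)\big)\,|u(s,d)|^2\,ds .$$

*Proof.* Put $q=\int_S|\nabla_Au|^2$, $\delta=\operatorname{dist}(\cdot,\partial S)$ and $m=\min(1,b\delta^2)$. In $S$,
$$b|u|^2\le\operatorname{curl}\operatorname{Im}(\bar u\nabla_Au)+|\nabla_Au|^2 .$$
Multiply by $m$, integrate by parts, and use $|\nabla m|\le2\sqrt{bm}$. For $M=b\int_Sm|u|^2$ this yields $M\le2\sqrt{Mq}+q$, so $M\le6q$. By the diamagnetic inequality, $f=|u|$ satisfies
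$$\int_S\big(|\nabla f|^2+\min(b,b^2\delta^2)f^2\big)\le7q. \tag{5.3}$$

Let $\mathcal I$ be an interval or half-line of length at least $\ell$. Let $\mathcal I'$ consist of its points at distance at least $\ell/3$ from the endpoints. We use the elementary inequality
$$\int_{\mathcal I}f^2+\ell\sup_{\mathcal I}f^2\le C\Big(\int_{\mathcal I'}f^2+\ell^2\int_{\mathcal I}f'^2\Big). \tag{5.4}$$

(i) Apply (5.4) with $\ell=b^{-1/2}$ on the half-lines that start on $\partial S$ and are parallel to the bisector of $S$. On $\mathcal I'$ we have $\delta\ge\frac\ell3\sin\frac{\alpha_0}2$. Integrating over these half-lines and using (5.3), we get
$$b\|u\|^2_{L^2(S)}+\sqrt b\,\|u\|^2_{L^2(\Gamma)}\le C(\alpha_0)\,q .$$
This implies (i).

(ii) Apply (5.4) on the vertical segment $0<t<d$, with $\ell=\min(d,b^{-1/2})$. On $\mathcal I'$ we have $\delta\ge c\ell$. Put
$$e(s)=\int_0^d\big(f_t^2+\min(b,b^2\delta^2)f^2\big)dt .$$
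Since $b^2\ell^4\le1$,
$$b^2\ell^2\int_0^df^2\,dt+b^2\ell^3f(s,d)^2\le Ce(s).$$
If $b\ell$ exceeds a large absolute constant, then
$$\tfrac17e(s)-\Theta_0\int_0^df^2\,dt\ge c\,b^2\ell^3f(s,d)^2 .$$
Otherwise, since $b$ is large, $\ell=d\le C/b$ and $b^2\ell^3\le Cd$. In that case $\int_0^df^2\le2d\,f(s,d)^2+2d^2e(s)$, and therefore
$$\tfrac17e(s)-\Theta_0\int_0^df^2\,dt\ge-2d\,f(s,d)^2 .$$
Since $b^2\ell^3=\min(b^2d^3,\sqrt b)$, integration in $s$ and (5.3) prove (ii). ∎

### 5.3. The sector with the weak field

We write $I=\int_WP|\nabla g|^2$.

**Lemma 5.2.** *Let $F$ be locally Lipschitz on $\overline W$, with $0\le F\le\psi$ and $F=\psi$ on $\partial W$. Suppose that $W_F=\{x\in W:F(x)>0\}$ is a sector adjacent to $\Gamma$, and that $F$ is smooth on its closure. Put*
$$N=P+2F,\qquad\Lambda=\frac PN\Big(1-\frac FN\Big),\qquad V=F\big(\Delta\log F+\Lambda|\nabla\log F|^2\big).$$
*Then*
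$$Q_W[u]\ge\tfrac12I+\int_{W_F}Vg^2+\int_\Gamma\big(\partial_\nu F-\tfrac12\rho'\cos\alpha\big)g^2. \tag{5.5}$$

*Proof.* Integrate (5.1) over $W$ and use (5.2) with $\Psi=\psi-F$. This gives
$$Q_W[u]\ge\int_W\big(N|\nabla\chi|^2+2\nabla^\perp F\cdot J\big)-\tfrac12\cos\alpha\int_\Gamma\rho'g^2 .$$
Where $g>0$ we have $|\nabla\chi|^2=|\nabla g|^2+|J|^2/g^2$. Completing two squares, we bound the first integrand from below by
$$N|\nabla g|^2-\frac{|\nabla F|^2}Ng^2=N\Big|\nabla g+\frac{g\nabla F}N\Big|^2-\nabla F\cdot\nabla g^2-\frac{2|\nabla F|^2}Ng^2 .$$
Since $N\ge P$, the first term on the right is at least $\frac12P|\nabla g|^2-PN^{-2}|\nabla F|^2g^2$.

Now integrate $-\nabla F\cdot\nabla g^2$ by parts over $W_F$. The side $\Gamma$ contributes $\int_\Gamma\partial_\nu F\,g^2$. The other side contributes a nonnegative amount, because $F\ge0$ vanishes there. The resulting coefficient of $g^2$ in $W_F$ is
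$$\Delta F-\Big(\frac2N+\frac P{N^2}\Big)|\nabla F|^2=V. \qquad ∎$$

Note that $\Lambda\ge P/(2N)$ and $0\le1-\Lambda\le\min(1,3F/N)$.

We shall build $F$ from the profile
$$E=\frac1{2e^{\kappa z}-1}\le e^{-\kappa z},\qquad z\ge0,\quad\kappa\ge1 .$$
It equals $1$ on $\Gamma$ and satisfies
$$\nabla\log E=-\omega\nu,\qquad \omega:=\kappa(1+E),\qquad \Delta\log E=\kappa^2E(1+E). \tag{5.6}$$

Three elementary estimates will be used repeatedly. First, suppose that $F\le\psi E$, and put $Y=E+\kappa^{-2}$. Then $N\le P+\rho E$, and Lemma A.1 (ii) gives
$$\Lambda\ge\frac c{1+E(1+t)^2}\ge\frac c{(\kappa+t)^2Y}.$$
Consequently, for each fixed $c'>0$,
$$\kappa^2E+c'\Lambda(\kappa+t)^2\ge\kappa^2Y+\frac{cc'}Y-1\ge2\sqrt{cc'}\,\kappa-1. \tag{5.7}$$

Second, the Cauchy–Schwarz inequality and Lemma A.1 (ii) give, on vertical segments in $\overline W$ with $t_0\le t$,
$$\rho(t)g(s,t)^2\le2\rho(t)g(s,t_0)^2+C(1+t)\int_{t_0}^tPg_t^2. \tag{5.8}$$

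Third, let $x$ be the horizontal distance from $\Gamma$. Apply $g(x)^2\le2g(0)^2+2x\int g_s^2$ on the horizontal half-lines with $t<1$, where $\rho,P\ge c$. For $\varepsilon>0$ this gives
$$\int_{W\cap\{t<1\}}e^{-\varepsilon x}g^2\le\frac C\varepsilon\|u\|^2_{L^2(\Gamma)}+\frac C{\varepsilon^2}I. \tag{5.9}$$

### 5.4. Proof of Theorem 3.3 (ii)

We may assume that $b$ is large, since otherwise the range of angles is empty for large $C_*$. We show that $Q[u]\ge0$.

**Step 1: small angles.** Let $\alpha\le\pi/4$, $\tau=\tan\alpha$, $d=\tau s$ and $h(t)=\psi(t)/t$. Choose
$$F=h(t)\,d\,E\quad\text{for }s>0,\qquad F=0\quad\text{for }s\le0 .$$
Since $d\le t$ in $W$, with equality on $\Gamma$, Lemma 5.2 applies and $F\le\psi E$.

By (5.6) and Lemma A.1 (iii), for large $\kappa$ we have
$$\Delta\log F\ge-C-s^{-2}+\kappa^2E,\qquad \partial_s\log F\ge s^{-1},\qquad \partial_t\log F\le-\tfrac12(\kappa+t).$$
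Together with (5.7), this yields
$$V\ge F\big(c\kappa-C-(1-\Lambda)s^{-2}\big).$$
Fix an absolute constant $\kappa$ for which $c\kappa-C\ge1$. Then $V\ge0$ for $s\ge1$. For $0<s<1$,
$$V\ge-\frac{3F^2}{Ps^2}=-\frac{3\tau^2h^2E^2}P\ge-C\tau^2\rho E^2 .$$
Put $\gamma(s)=g(s,d)$. Using (5.8) with $t_0=d$, we obtain
$$\int_{W_F}Vg^2\ge-C\tau^2\Big(\int_0^1\gamma^2ds+I\Big).$$

Since $d/t=1-z/(t\cos\alpha)$, the boundary coefficient in (5.5) equals
$$-\tfrac12P'\cos\alpha-\frac h{\cos\alpha}-2\kappa\psi .$$
Here $-\frac12P'(0)=\psi'(0)=h(0)$, so the leading terms cancel at $t=0$. The coefficient is therefore at least $-C(\min(t,1)+\tau^2)\rho$.

Adding Lemma 5.1 (ii), we find for small $\tau$ that
$$Q[u]\ge\tfrac14I+\int_0^\infty\Upsilon\,\rho(d)\,\gamma^2ds,\qquad \Upsilon=c_1\min(b^2d^3,\sqrt b)-C_1\big(\min(d,1)+\tau^2\big),$$
with absolute constants $c_1,C_1$.

Let $K$ satisfy $c_1K^2\ge4C_1$, and put $d_1=\max(\tau,K/b)$ and $s_1=d_1/\tau\ge1$. Assume that $\sqrt b\ge K^2$ and $d_1\le\frac12$. Then
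$$\Upsilon\ge-2C_1d_1\quad\text{for }s\le s_1,\qquad \Upsilon\ge\tfrac12c_1K^2\min(d,1)\quad\text{for }s\ge s_1 .$$

On the parallelogram $\{0<s<2s_1,\ d<t<d+1\}$ we have $P\ge c$. The average $\bar g(s)=\int_d^{d+1}g\,dt$ satisfies
$$|\gamma-\bar g|^2+|\bar g'|^2\le3\int_d^{d+1}|\nabla g|^2dt .$$
Comparing $\bar g(s)$ with $\bar g(s+s_1)$ gives
$$\int_0^{s_1}\gamma^2\le C\int_{s_1}^{2s_1}\gamma^2+Cs_1^2I .$$
Therefore
$$Q[u]\ge\big(\tfrac14-Cd_1s_1^2\big)I+(cK^2-C)\,d_1\int_{s_1}^{2s_1}\gamma^2 .$$
Fix $K$ so that the last coefficient is nonnegative. Since
$$d_1s_1^2=\max\big(\tau,\ K^3b^{-3}\tau^{-2}\big),$$
there is an absolute constant $\alpha_0\in(0,\pi/4]$ such that $Q\ge0$ whenever $Cb^{-3/2}\le\alpha\le\alpha_0$.

**Step 2: the potential for $\alpha\ge\alpha_0$.** Now choose $F=\psi E$ and $\kappa=c_0\sqrt b/3$, with $c_0$ from Lemma 5.1 (i). The boundary coefficient in (5.5) is
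$$-\tfrac12P'\cos\alpha-2\kappa\psi\ge-(C+\kappa)\rho .$$
Hence, for large $b$,
$$Q[u]\ge\tfrac12I+\kappa\|u\|^2_{L^2(\Gamma)}+\int_WVg^2. \tag{5.10}$$

For $t\le1$, formula (5.6) gives
$$V=E\Big[\psi''-(1-\Lambda)\frac{\psi'^2}\psi+\kappa^2E(1+E)\psi+\Lambda\omega\big(\omega\psi-2\psi'\cos\alpha\big)\Big].$$
In this region $(1-\Lambda)/\psi\le3/P\le C$ and $\Lambda\ge c$. So $V\ge-C\kappa E$.

If moreover $\alpha\ge3\pi/4$, then $\omega\psi-2\psi'\cos\alpha\ge c$ on $[0,1]$ for large $\kappa$. Indeed, $\psi'\ge c$ on $[0,\xi/2]$ and $\psi\ge c$ on $[\xi/2,1]$. In that case $V\ge0$ for $t\le1$.

For $t\ge1$, Lemma A.1 (iii) gives
$$V\ge F\big(-C+\kappa^2E+\Lambda|\nabla\log F|^2\big),\qquad \nabla\log F=-|(\log\psi)'|\,e_t-\omega\nu .$$
The two vectors on the right have lengths comparable to $t$ and $\kappa$, and the angle between them is $\alpha$. Thus $|\nabla\log F|\ge c(\kappa+t)$ if $\alpha\le3\pi/4$, and also if $t\notin[c\kappa,C\kappa]$. In both cases $V\ge0$ by (5.7). We also have $V\ge0$ where $\kappa^2E\ge C$.

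In summary,
$$V\ge-C\kappa e^{-\kappa z}\mathbf 1_{\{t\le1\}}\qquad\text{if }\alpha_0\le\alpha\le3\pi/4, \tag{5.11}$$
$$V\ge-C\rho E\,\mathbf 1_Z\qquad\text{if }\alpha\ge3\pi/4, \tag{5.12}$$
where $Z=W\cap\{c\kappa\le t\le C\kappa,\ E\le C\kappa^{-2}\}$.

**Step 3: $\alpha_0\le\alpha\le3\pi/4$.** By (5.11) and (5.9) with $\varepsilon=\kappa\sin\alpha$,
$$\int_WVg^2\ge-C\|u\|^2_{L^2(\Gamma)}-C\kappa^{-1}I .$$
For large $b$, (5.10) gives $Q\ge0$.

**Step 4: $\alpha\ge3\pi/4$.** Put $\beta=\pi-\alpha$ and $d=-s\tan\beta$. Then $W=\{0<t<d\}$ and $z=(d-t)\cos\beta$. Let $Z_s$ be the vertical section of $Z$. If it is nonempty, then $d\ge c\kappa\ge1$.

On $Z$ we have both $E\le C\kappa^{-1}e^{-\kappa z/2}$ and $E\le e^{t-d}\le e^{C\kappa-d}$. With Lemma A.1 (iv), these give
$$\int_{Z_s}E\,dt\le C\kappa^{-2},\qquad\int_{Z_s}\rho E\,dt\le Ce^{-c\kappa^2}e^{-d}.$$
Average (5.8) over $t_0\in(0,1)$, multiply by $E$, and integrate over $Z$. We obtain
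$$\int_Z\rho Eg^2\le Ce^{-c\kappa^2}\int_{W\cap\{t<1\}}e^{-d}g^2+C\kappa^{-1}I .$$
Since $d\ge x\tan\beta$, inequality (5.9) with $\varepsilon=\tan\beta$ now yields
$$\int_WVg^2\ge-Ce^{-c\kappa^2}\beta^{-2}\big(\|u\|^2_{L^2(\Gamma)}+I\big)-C\kappa^{-1}I .$$
Recall that $\kappa^2=c_0^2b/9$. By (5.10), $Q\ge0$ as soon as $\beta\ge C_*e^{-c_*b}$ with suitable $c_*,C_*$. Steps 1, 3 and 4 cover the stated range. ∎

## Appendix A. Properties of the de Gennes function

We use the following standard identities [FH, Section 3.2]:
$$\Theta_0=\xi^2<1,\qquad\int_0^\infty(t-\xi)\rho\,dt=0,\qquad\int_0^\infty(t-\xi)^2\rho\,dt=\tfrac12\Theta_0 .$$

**Lemma A.1.** *The following statements hold.*

*(i) For $t>0$ we have $\psi>0$, $P>0$ and $P'<0$.*

*(ii) For $t\ge0$,*
$$\rho\le C(1+t)^2P,\qquad |P'|\le C\rho,\qquad \rho(t)\int_0^t\frac{dr}{P(r)}\le C(1+t).$$

*(iii) The function $h=\psi/t$ is smooth and positive on $[0,\infty)$, and*
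$$h\le\frac{C\rho}{1+t},\qquad |(\log h)'+2t|\le C,\qquad |(\log h)''|\le C .$$
*For $t\ge1$ we have $ct\le-(\log\psi)'\le Ct$ and $|(\log\psi)''|\le C$.*

*(iv) For $t\ge0$ we have $ce^{-t^2}\le\rho\le Ce^{-t^2/2}$.*

*Proof.* Put $y=t-\xi$. The function $\psi$ increases on $[0,\xi]$, decreases afterwards, and tends to zero. Hence it is positive for $t>0$.

Next, $P'=2\varphi R$ with $R=\varphi'+y\varphi$. The equation for $\varphi$ gives
$$\big(Re^{-y^2/2}\big)'=(1-\Theta_0)\varphi\,e^{-y^2/2}>0 .$$
Since $Re^{-y^2/2}\to0$ at infinity, $R<0$. Thus $P$ decreases strictly to zero, which proves (i).

On compact intervals, the remaining bounds follow from (i), from $\psi'(0)=\xi\rho(0)>0$, and from $\psi'<0$ on $[1,\infty)$.

At infinity, the parabolic cylinder function $\varphi$ has the expansion
$$\varphi\sim\text{const}\cdot y^{(\Theta_0-1)/2}e^{-y^2/2}\Big(1+\sum_{j\ge1}a_jy^{-2j}\Big),$$
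which may be differentiated termwise [DLMF, §12.9]. It follows that
$$\psi=\int_t^\infty y\rho=\tfrac12\rho\,\big(1+O(y^{-2})\big),\qquad P'\sim-(1-\Theta_0)\frac\rho y,\qquad P\sim(1-\Theta_0)\frac\rho{2y^2},$$
and
$$(\log\psi)'=-2y+O(y^{-1}),\qquad(\log\psi)''=-2+O(y^{-2}).$$
The Gaussian growth of $1/P$ gives $\int_0^t1/P=O\big(1/(tP(t))\big)$. These asymptotics prove (ii)–(iv). ∎

## References

[A20a] W. Assaad, The breakdown of superconductivity in the presence of magnetic steps, *Calc. Var. Partial Differential Equations* **59** (2020); arXiv:1903.04847.

[A20b] W. Assaad, Magnetic steps on the threshold of the normal state, arXiv:2004.14449.

[BFKR22] V. Bonnaillie-Noël, S. Fournais, A. Kachmar, and N. Raymond, Discrete spectrum of the magnetic Laplacian on perturbed half-planes, arXiv:2208.13646.

[CR14] M. Correggi and N. Rougerie, On the Ginzburg–Landau functional in the surface superconductivity regime, *Comm. Math. Phys.* **332** (2014), 1297–1343.

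[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 12.

[ELP18] P. Exner, V. Lotoreichik, and A. Pérez-Obiol, On the bound states of magnetic Laplacians on wedges, *Rep. Math. Phys.* **82** (2018), 161–185.

[FH] S. Fournais and B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, Boston, 2010.

[GJ92] J. Goldstone and R. L. Jaffe, Bound states in twisting tubes, *Phys. Rev. B* **45** (1992), 14100–14107.

[HPRS16] P. D. Hislop, N. Popoff, N. Raymond, and M. P. Sundqvist, Band functions in the presence of magnetic steps, *Math. Models Methods Appl. Sci.* **26** (2016), 161–184.

[KS26] A. Kachmar and M. Sundqvist, Bound states for the magnetic Neumann Laplacian in planar sectors, arXiv:2607.12600.

[M23] G. Miranda, Discrete spectrum of the magnetic Laplacian on almost flat magnetic barriers, arXiv:2308.14680.
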